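\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.5in, right=1.5in, top=1.2in, bottom=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\om}{\vec{\omega}}

\begin{document}
\title{Ordering tournaments to avoid large backward cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em clique number} of a tournament is the least integer $w$ for which its vertices can be ordered so that no $w+1$ of them are pairwise joined by backward edges. Let $f(n)$ be the largest clique number of an $n$-vertex tournament. Aboulker et al.\ asked how fast $f(n)$ grows, the known bounds being $n^{1/3-o(1)}\le f(n)\le\sqrt{2n}$. We show that neither of these exponents is correct, proving that $f(n)\ge n^{4/11-o(1)}$ and $f(n)=O(n^{3/7}\log n)$. The exact exponent remains open.

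The upper bound comes from a partly random ordering. The lower bound uses critical values of quadratic polynomials over a finite field, together with a tournament in which every small set has a common in-neighbor.
\end{abstract}

\section{Introduction}

All tournaments in this paper are finite. We write $u\to v$ if $(u,v)$ is an edge, and $[k]$ stands for $\{1,\dots,k\}$. A set of vertices is \emph{transitive} if it can be listed so that each vertex sends an edge to all later ones.

Let $\prec$ be a linear ordering of the vertices of a tournament $T$. The \emph{backedge graph} $T^\prec$ is the graph on $V(T)$ in which vertices $u\prec v$ are adjacent if $v\to u$. So a clique of $T^\prec$ is a transitive set which $\prec$ lists in reverse. The \emph{clique number} of $T$ is
$$\om(T)=\min_{\prec}\omega(T^\prec).$$
Deleting vertices does not increase $\om$. Also, if $V_1,V_2$ partition $V(T)$, then concatenating two orderings shows that $\om(T)\le\om(T[V_1])+\om(T[V_2])$.

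The extremal problem for this parameter was posed by Aboulker, Crew, Duron, Fan, Jacob, Kimbrough, Koerts, Moore, Spirkl and Thomass\'e \cite[Question 19]{pod}, and it is repeated by Aubian and Coulomb \cite[Problem 7.10]{AC}.

\begin{problem}\label{prob}
Let $f(n)$ be the maximum of $\om(T)$ over all tournaments $T$ on $n$ vertices. How fast does $f(n)$ grow?
\end{problem}

Gutowski and Rams \cite{GR} proved that $f(n)\le\sqrt{2n}$, and tournaments with clique number $n^{1/3-o(1)}$ were given in \cite{pod}. We improve both bounds by a power of $n$.

\begin{theorem}\label{upper}
Every tournament $T$ on $n$ vertices satisfies $\om(T)=O(n^{3/7}\log n)$.
\end{theorem}

\begin{theorem}\label{lower}
For every $\varepsilon>0$ and all sufficiently large $n$, there is a tournament $T$ on $n$ vertices with $\om(T)\ge n^{4/11-\varepsilon}$.
\end{theorem}

Together, the two theorems give
\begin{equation}\label{bounds}
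n^{4/11-o(1)}\le f(n)\le n^{3/7+o(1)}.
\end{equation}
Thus the exponent in Problem \ref{prob} is neither $1/3$ nor $1/2$. This falls short of a complete solution, since we do not determine the exponent, and we do not claim that either side of \eqref{bounds} is sharp.

A uniformly random ordering cannot prove Theorem \ref{upper}, as it gives cliques of order $\sqrt n$ even in a transitive tournament. The next example shows that an ordering with a very sparse backedge graph may do no better.

\begin{example}\label{ex}
Let $n=a^2$, and for $1\le i<j\le n$ let $j\to i$ if $a$ divides $j-i$ and $i\to j$ otherwise. The backedge graph of the natural ordering consists of $a$ disjoint cliques of order $a$. So its maximum degree is less than $\sqrt n$, while its clique number is $\sqrt n$.
\end{example}

Our ordering is a compromise between these two. For the tournament of Example \ref{ex}, it has no clique of order more than $O(n^{3/8})$ (see Lemma \ref{shuffle}).

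\subsection{Background}

The dichromatic number of $T$ is the least number of transitive sets which cover $V(T)$, and it equals $\min_\prec\chi(T^\prec)$. The clique number is the corresponding analogue of $\omega$. It was introduced by Kim \cite{Kim} and rediscovered by Nguyen, Scott and Seymour \cite{NSS} and by Aboulker, Aubian, Charbit and Lopes \cite{AACL}. Lower bounds on it are hard to obtain because every ordering has to be considered. Gutowski and Rams \cite{GR} met this obstacle in studying the complexity of computing $\om$, at a time when only logarithmic lower bounds on $f(n)$ were available. The polynomial bounds in \cite{pod} come from the fact that if the edge set of $T$ is a union of $k$ partial orders, then its dichromatic number is at most $\om(T)^k$.

In method, the closest earlier work is that of Fox, Kwan and Sudakov \cite{FKS} on the chromatic number of acyclic subgraphs of tournaments. They proved that a tournament with many transitive sets has a large almost transitive subtournament, and they used a random ordering when there are few transitive sets. Section \ref{sec:upper} follows the same dichotomy. Lemma \ref{count} is a version of their lemma, which we prove with the algorithm of Kleitman and Winston \cite{KW}. The idea of building a tournament from random orders on the blocks of a design also appears in \cite{FKS}. In Section \ref{sec:lower} the blocks have large intersections, and the main task is to make their orders compatible.

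\section{Ordering tournaments, proof of Theorem \ref{upper}}\label{sec:upper}

In this section $n\ge4$ and $L=\lceil\log_2 n\rceil$. An \emph{$(m,\Delta)$-set} in a tournament $T$ is a set $C$ of $m$ vertices such that some backedge graph of $T[C]$ has maximum degree at most $\Delta$.

\begin{lemma}\label{count}
Let $h$ and $B$ be positive integers and let $w=2hL^2$. If a tournament $T$ on at most $n$ vertices has no $(hB,4LB)$-set, then it has at most $(16B)^w$ transitive sets of order $w$.
\end{lemma}

\begin{proof}
Put $t=2hL$, so that $w=tL$, and fix a numbering of $V(T)$. Let $S=\{v_1,\dots,v_w\}$ be transitive, with $v_i\to v_j$ for $i<j$. For $i\in[t]$ let $u_i=v_{iL}$ and
$$V_i=\{v\in V(T): u_j\to v\text{ for all }j<i,\text{ and }v\to u_j\text{ for all }j\ge i\}.$$
These sets are pairwise disjoint, and each contains exactly $L-1\ge1$ vertices of $S$. Say that $u\in V_i$ and $v\in V_j$ \emph{clash} if $i<j$ and $v\to u$. The \emph{weight} of $v\in V_i$ is
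$$\sum_{j\ne i}\frac{|\{u\in V_j: u\text{ and }v\text{ clash}\}|}{|V_j|}.$$

We shrink the sets $V_i$ as follows, starting with $F=\emptyset$ and recomputing the weights after each step. As long as some vertex has weight more than $L$, let $v$ be the first such vertex in the numbering. If $v\notin S$, delete $v$. If $v\in S$, add $v$ to $F$ and delete every vertex which clashes with $v$.

Each step deletes a vertex, and no vertex of $S$ is ever deleted. The sum $\sum_i\ln|V_i|$ starts at no more than $tL$, never increases, and stays nonnegative. Since $\ln(1-x)\le-x$, it drops by more than $L$ whenever a vertex is added to $F$. Hence $|F|\le t$ at the end. A selected vertex lies in $S$ exactly when it lies in the final set $F$, so the whole procedure can be recovered from $u_1,\dots,u_t$ and $F$. There are at most $n^t(n+1)^t\le8^w$ choices for these data. From now on $V_1,\dots,V_t$ denote the final sets.

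Suppose that $2h$ of the sets $V_i$ have order at least $B$. From each of these $2h$ sets choose $B$ vertices, uniformly and independently, and order the $2hB$ chosen vertices by the index $i$, breaking ties arbitrarily. All weights are at most $L$, so given that a vertex is chosen, its expected degree in the backedge graph is at most $(L+1)B$. Thus for some choice the average degree is at most $(L+1)B$, and then at least $hB$ vertices have degree at most $2(L+1)B\le4LB$. This gives an $(hB,4LB)$-set, a contradiction.

Therefore $\prod_i|V_i|\le B^tn^{2h}\le(2B)^t$. So each choice of $u_1,\dots,u_t,F$ arises from at most $\prod_i|V_i|^{L-1}\le(2B)^w$ sets $S$, and the lemma follows.
\end{proof}

\begin{lemma}\label{shuffle}
Let $T$ be a tournament on at most $n$ vertices whose vertex set is the disjoint union of $r\ge1$ sets, each an $(m,\Delta)$-set. Then for every $b\in[m]$,
$$\om(T)\le 6r\sqrt{m/b}+6\sqrt{r\Delta b}+7rL.$$
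\end{lemma}

\begin{proof}
Let $C_1,\dots,C_r$ be the $(m,\Delta)$-sets, each with an ordering whose backedge graph has maximum degree at most $\Delta$. For $v\in C_i$, let $N(v)$ be the neighborhood of $v$ in the backedge graph of $C_i$. Cut each $C_i$ into $b$ intervals of order at most $2m/b$, called \emph{bands}. For $j\in[b]$, let $Y_j$ be the union of the $j$th bands of $C_1,\dots,C_r$. Let $\prec$ list $Y_1,\dots,Y_b$ in this order, with each $Y_j$ ordered uniformly at random, independently of the others.

Let $s=\lceil\max\{6\sqrt{m/b},2L\}\rceil$. A given band contains a clique of $T^\prec$ of order $s$ with probability at most
$$\left(\frac{2em}{bs}\right)^s\frac1{s!}\le\left(\frac{2e^2m}{bs^2}\right)^s\le2^{-s}\le n^{-2}.$$
There are at most $n$ bands, so with probability at least $3/4$ none of them contains such a clique.

Let $s'=\lceil\max\{6\sqrt{r\Delta b},5rL\}\rceil$, and let $\mathcal U$ be the family of all unions of at most $2r$ sets of the form $N(v)$. Then $|\mathcal U|\le(n+1)^{2r}\le2^{4rL}$, and every $U\in\mathcal U$ has order at most $2r\Delta$. A set of $s'$ vertices, $y_j$ of which lie in $Y_j$, is a clique with probability at most $1/\prod_jy_j!\le b^{s'}/s'!$. So a given $U\in\mathcal U$ contains a clique of order $s'$ with probability at most
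$$\left(\frac{2e^2r\Delta b}{s'^2}\right)^{s'}\le2^{-s'}\le2^{-5rL}.$$
With probability at least $3/4$ this happens for no $U\in\mathcal U$. Fix an ordering $\prec$ which has both properties.

Let $S$ be a clique of $T^\prec$. The sets $S\cap C_i$ which lie inside a single band contain at most $r(s-1)$ vertices in total. For every other $i$, choose $u,v\in S\cap C_i$ in different bands. Each vertex of $S\cap C_i$ is in a different band from $u$ or from $v$, and $\prec$ agrees with the ordering of $C_i$ on pairs from different bands. Hence $S\cap C_i\subseteq N(u)\cup N(v)$. So the rest of $S$ lies in one member of $\mathcal U$, and $|S|\le r(s-1)+(s'-1)$. This gives the stated bound.
\end{proof}

We can now combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $n$ be large and set
$$h=\lceil n^{3/7}/L\rceil,\quad w=2hL^2,\quad B=\lfloor w/50\rfloor,\quad m=hB,\quad\Delta=4LB.$$
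Then $w=\Theta(n^{3/7}L)$, $m=\Theta(n^{6/7})$ and $\Delta=\Theta(n^{3/7}L^2)$. Take a maximal family of pairwise disjoint $(m,\Delta)$-sets in $T$, and let $W$ be its union. The family has $r\le n/m=O(n^{1/7})$ members. If $r\ge1$, then Lemma \ref{shuffle} with $b=\lceil n^{2/7}\rceil$ gives $\om(T[W])=O(n^{3/7}L)$.

The tournament $T-W$ has no $(m,\Delta)$-set. By Lemma \ref{count}, the expected number of cliques of order $w$ in the backedge graph of a uniformly random ordering of $T-W$ is at most $(16B)^w/w!\le(16e/50)^w<1$. So $\om(T-W)<w$, and $\om(T)=O(n^{3/7}L)$.
\end{proof}

\section{Quadratic polynomials, proof of Theorem \ref{lower}}\label{sec:lower}

We first outline the construction. It has $q^{11}$ vertices, which are partitioned in $k$ different ways into $q^3$ classes. We would like each class to be transitive, in an order which looks random to any given $\prec$, as a class of order $q^8$ would then contain a clique of order about $q^4$. The difficulty is that a pair of vertices in one class also shares a class of another partition with probability about $q^{-3}$. Independent orders therefore contradict each other too often for cliques of order much more than $q^3$. To gain the last factor $q$, we divide each class into $q$ levels by an algebraic rule, so that all the partitions agree on pairs from different levels. Inside a level we use random orders, and an auxiliary tournament on $[k]$ decides between them.

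Fix an integer $d\ge100$. By a theorem of Erd\H{o}s \cite{E}, answering a question of Sch\"utte, there is a finite tournament $R$ in which every set of at most $3d$ vertices has a common in-neighbor. Let its vertex set be $[k]$, and say that $j$ \emph{beats} $i$ if $j\to i$ in $R$. Let $q$ be a prime which is large in terms of $d$ and $k$, and set
$$n=q^{11},\qquad\lambda=q^{48/d},\qquad M=\lceil\lambda^4q^3\rceil.$$

Let $Q$ be the six-dimensional space of polynomials in $\F_q[x,y]$ of degree at most two. For $p\in Q$ and $s\in\F_q$, write $p[s]$ and $\nabla p[s]$ for the value and the gradient of $p$ at the point $(s,s^2)$. For $s,t\in\F_q$ let
$$\Phi(p,s,t)=\big(s,\,t,\,p[s],\,\nabla p[s],\,p[t],\,\nabla p[t]\big)\in\F_q^8,\qquad \ell_{st}=y-(s+t)x+st.$$
Our vertex set is $V=Q\times[q^5]$, and $p_v$ denotes the first coordinate of $v\in V$. The proof of Theorem \ref{lower} rests on three lemmas, the first of which provides the levels.

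\begin{lemma}\label{quad}
Let $g\in Q$ and $s,t\in\F_q$.
\begin{enumerate}
\item If $\nabla g[s]=\nabla g[t]=0$, then $g[s]=g[t]$.
\item If $s\ne t$, then $g[s],\nabla g[s],g[t],\nabla g[t]$ all vanish if and only if $g$ is a scalar multiple of $\ell_{st}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the identity $g(b)-g(a)=\frac12(\nabla g(a)+\nabla g(b))\cdot(b-a)$, which holds for all $a,b\in\F_q^2$.

For (2), note that $\ell_{st}$ vanishes at $(s,s^2)$ and $(t,t^2)$. Choose affine coordinates $x',y'$ with $y'=\ell_{st}$ in which these two points are $(0,0)$ and $(1,0)$. The conditions at the first point say that $g=\alpha x'^2+\beta x'y'+\gamma y'^2$, and the conditions at the second then say that $\alpha=\beta=0$.
\end{proof}

The next lemma is a second moment estimate, proved in the standard way from Parseval's identity.

\begin{lemma}\label{spread}
Let $X\subseteq V$ with $|X|=q^{10}$ and let $H\subseteq\F_q^8$. If $v\in X$ and $s,t\in\F_q$ are chosen uniformly and independently, then
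$$\Pr\big(\Phi(p_v,s,t)\in H\big)\le\frac1q+\sqrt{\frac{5|H|}{q^7}}.$$
\end{lemma}

\begin{proof}
Let $\mu(p)=|\{v\in X:p_v=p\}|$. Then $\sum_p\mu(p)=q^{10}$ and $\sum_p\mu(p)^2\le q^{15}$. For a linear functional $\xi$ on $Q$, let $\hat\mu(\xi)=\sum_p\mu(p)e^{2\pi i\xi(p)/q}$. We have $\hat\mu(0)=q^{10}$ and $\sum_\xi|\hat\mu(\xi)|^2=q^6\sum_p\mu(p)^2\le q^{21}$.

For $s\ne t$, let $N_{st}$ be the number of pairs $(u,v)\in X^2$ with $\Phi(p_u,s,t)=\Phi(p_v,s,t)$. By Lemma \ref{quad}(2) and the orthogonality of characters,
$$N_{st}=\sum_{p\in Q}\sum_{c\in\F_q}\mu(p)\mu(p+c\ell_{st}^2)=q^{-5}\sum_{\xi:\,\xi(\ell_{st}^2)=0}|\hat\mu(\xi)|^2.$$
Now
$$\ell_{st}^2=y^2-2(s+t)xy+(s+t)^2x^2+2sty-2st(s+t)x+s^2t^2,$$
and the six coefficients are linearly independent as polynomials in $s$ and $t$. So for $\xi\ne0$, the expression $\xi(\ell_{st}^2)$ is a nonzero polynomial in $s,t$ of degree at most four, and it has at most $4q$ zeros in $\F_q^2$. Consequently
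$$\sum_{s\ne t}N_{st}\le q^{-5}\left(q^2\cdot q^{20}+4q\cdot q^{21}\right)=5q^{17}.$$

For $z\in\F_q^8$, let $P(z)$ be the probability that $s\ne t$ and $\Phi(p_v,s,t)=z$. Then $\sum_zP(z)^2=q^{-24}\sum_{s\ne t}N_{st}\le5q^{-7}$. The lemma follows from the Cauchy--Schwarz inequality and $\Pr(s=t)=1/q$.
\end{proof}

We will assign elements $s_1(v),\dots,s_k(v)\in\F_q$ to each $v\in V$. Given such an assignment, put $\Phi_{ij}(v)=\Phi_{ji}(v)=\Phi(p_v,s_i(v),s_j(v))$ for $i<j$. Let $v\in X\subseteq V$. A pair $\{i,j\}$ is \emph{heavy for $v$ in $X$} if more than $M$ vertices $u\in X$ satisfy $\Phi_{ij}(u)=\Phi_{ij}(v)$. An index $j$ is \emph{good for $v$ in $X$} if there is no $i$ such that $i$ beats $j$ and $\{i,j\}$ is heavy for $v$ in $X$.

\begin{lemma}\label{good}
The elements $s_j(v)$ can be chosen so that for every $X\subseteq V$ with $|X|=q^{10}$, at least half of the vertices $v\in X$ have at least $d$ good indices in $X$.
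\end{lemma}

\begin{proof}
Choose all the $s_j(v)$ uniformly and independently. Consider a fixed family $\mathcal H=(H_{ij})_{i<j}$ of subsets of $\F_q^8$. Call the pair $\{i,j\}$ \emph{rare} for $v$ if $\Phi(p_v,s,t)\in H_{ij}$ for at most $q^2/\lambda$ choices of $(s,t)\in\F_q^2$. This does not depend on the random choices. Call $v$ \emph{exceptional} for $\mathcal H$ if there are $d$ pairwise disjoint pairs $\{i,j\}$ which are rare for $v$ and satisfy $\Phi_{ij}(v)\in H_{ij}$.

Disjoint pairs involve independent choices, so $v$ is exceptional with probability at most $k^{2d}\lambda^{-d}\le q^{-3}$, independently of the other vertices. The probability that there are at least $q^9$ exceptional vertices is thus at most
$$\binom{q^{11}}{q^9}q^{-3q^9}\le(e/q)^{q^9}.$$
There are at most $2^{k^2q^8}$ families $\mathcal H$. Hence we may fix the $s_j(v)$ so that every family has fewer than $q^9$ exceptional vertices.

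Now let $|X|=q^{10}$, and let $H_{ij}$ be the set of values which $\Phi_{ij}$ takes more than $M$ times on $X$. Then $|H_{ij}|\le q^7/\lambda^4$, so the probability in Lemma \ref{spread} is at most $1/q+\sqrt5/\lambda^2\le3/\lambda^2$. By Markov's inequality, $\{i,j\}$ is rare for all but at most $3|X|/\lambda$ vertices of $X$. It follows that at least
$$|X|-3k^2|X|/\lambda-q^9\ge|X|/2$$
vertices $v\in X$ are not exceptional and have all pairs rare.

Such a vertex $v$ does not have $d$ disjoint heavy pairs. So some set $Z$ of fewer than $2d$ indices meets all its heavy pairs. By the choice of $R$, we can successively find $j_1,\dots,j_d$, each of which beats every member of $Z$ and all the earlier ones. These indices are distinct and lie outside $Z$. If $i$ beats $j_a$, then $i\notin Z$ as well, and so $\{i,j_a\}$ is not heavy. Thus $j_1,\dots,j_d$ are good for $v$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
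Fix the $s_j(v)$ as in Lemma \ref{good}. Say that $u,v\in V$ \emph{agree at $j$} if $s_j(u)$ and $s_j(v)$ are the same element $s$ and $\nabla p_u[s]=\nabla p_v[s]$. This is an equivalence relation with at most $q^3$ classes. If $u$ and $v$ agree at $j$, put
$$\delta(u,v)=p_v[s]-p_u[s]\in\F_q.$$
By Lemma \ref{quad}(1) applied to $p_v-p_u$, the value $\delta(u,v)$ is the same for all indices at which $u$ and $v$ agree. Note also that $\delta(v,u)=-\delta(u,v)$.

Let $D=\lceil k\lambda M\rceil$, and choose labels $z_j(v)\in[D]$ for $v\in V$ and $j\in[k]$, uniformly and independently. We define a tournament $T$ on $V$. For distinct vertices $u,v$ which agree at some index, let $u\to v$ in each of the following two cases:
\begin{itemize}
\item[(a)] $\delta(u,v)\in\{1,\dots,(q-1)/2\}$;
\item[(b)] $\delta(u,v)=0$, the vertices agree at an index $j$ which beats every other index at which they agree, and $z_j(u)<z_j(v)$.
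\end{itemize}
The index $j$ in (b) is unique when it exists, so no pair receives both directions. Orient all remaining pairs arbitrarily.

Consider an ordering $\prec$ of $V$. Cut it into consecutive intervals $X_1,\dots,X_q$ of order $q^{10}$, and write $\beta(v)=a$ if $v\in X_a$. Let $U_j$ be the set of vertices $v$ such that $j$ is good for $v$ in $X_{\beta(v)}$. Lemma \ref{good} gives
\begin{equation}\label{many}
\sum_{j\in[k]}|U_j|\ge dn/2.
\end{equation}

Partition $U_j$ into \emph{cells}, putting $u$ and $v$ in the same cell if $\beta(u)=\beta(v)$, they agree at $j$, and $\delta(u,v)=0$. Let $i$ be an index which beats $j$; there is at least one. If two vertices $u,v$ of a cell agree at $i$, then $\Phi_{ij}(u)=\Phi_{ij}(v)$, because $\delta(u,v)=0$ can be computed at either index. By the definition of $U_j$, agreement at $i$ therefore splits each cell into at most $q^3$ parts of order at most $M$.

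In particular, we can cut each cell into at most $q^3$ \emph{runs} of order at most $M$, each consecutive in the restriction of $\prec$ to the cell. Number the runs of each cell in the order given by $\prec$, and let $\rho_j(v)\in[q^3]$ be the number of the run containing $v$. Let $G_j$ be the graph on $U_j$ in which two vertices are adjacent if they are in the same cell and either lie in the same run or agree at an index which beats $j$. Then $G_j$ has maximum degree less than $kM$. For $v\in U_j$, call $(v,j)$ \emph{spoiled} if $v$ has a neighbor $u\prec v$ in $G_j$ with
$$z_j(u)+\rho_j(u)=z_j(v)+\rho_j(v).$$

\begin{claim}\label{spoiled}
The labels can be chosen so that every ordering has fewer than $dn/4$ spoiled pairs.
\end{claim}

\begin{proof}
Fix $\prec$. This determines $U_j$, $\rho_j$ and $G_j$ without reference to the labels. Reveal the labels one at a time, taking the vertices in the order $\prec$. Whatever was revealed before, $z_j(v)$ makes $(v,j)$ spoiled with probability at most $kM/D\le1/\lambda$. So the probability of at least $dn/4$ spoiled pairs is at most $2^{kn}\lambda^{-dn/4}=2^{kn}q^{-12n}$. There are at most $n^n=q^{11n}$ orderings and $(2^k/q)^n<1$, which proves the claim.
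\end{proof}

Fix such labels, and with them $T$. Let $\prec$ be any ordering. By \eqref{many} and Claim \ref{spoiled}, there is an index $j$ such that $(v,j)$ is unspoiled for at least $n/k$ vertices $v\in U_j$. Classify these vertices by the values of
$$s_j(v),\qquad\nabla p_v[s_j(v)],\qquad p_v[s_j(v)]+\beta(v)\in\F_q,\qquad z_j(v)+\rho_j(v)\in[2D],$$
and by whether $\beta(v)\le(q+1)/2$. There are at most $4q^4D$ classes and $D\le4k\lambda^5q^3$, so some class $S$ satisfies
$$|S|\ge\frac{q^{11}}{4kq^4D}\ge\frac{q^{4-240/d}}{16k^2}.$$

We check that $S$ is a clique of $T^\prec$. Let $u,v\in S$ with $u\prec v$, and note that they agree at $j$. If $\beta(u)<\beta(v)$, then $\delta(v,u)=\beta(v)-\beta(u)$ lies in $\{1,\dots,(q-1)/2\}$, so $v\to u$ by (a). If $\beta(u)=\beta(v)$, then $\delta(u,v)=0$ and the two vertices are in the same cell. Since $(v,j)$ is not spoiled, they are not adjacent in $G_j$. Hence $j$ beats every other index at which they agree, and $\rho_j(u)<\rho_j(v)$. The latter gives $z_j(v)<z_j(u)$, so $v\to u$ by (b).

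Thus $f(q^{11})\ge q^{4-240/d}/(16k^2)$ for all large primes $q$, where $k$ depends only on $d$. Since $f$ is nondecreasing and $d$ can be arbitrarily large, the theorem follows from Bertrand's postulate.
\end{proof}

\end{document}
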